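\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{\bf A porous medium equation with dominating weighted absorption:
sharp threshold and multiplicity of self-similar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the bounded self-similar solutions $u=t^{-\alpha}f(|x|t^{\beta})$ of
$$
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \quad x\in\real^N, \quad 1<p<m, \quad \sigma\geq0,
$$
such that $f(\xi)\sim K\xi^{(\sigma+2)/(m-p)}$ as $\xi\to0$. Iagar and Munteanu proved that they exist for $K$ in an interval $(0,K^*)$, and conjectured that $K^*$ is finite and that $K$ determines the solution. We prove the first conjecture, with an explicit bound, and show that there is a solution if and only if $K\leq K^*$. The second conjecture fails for all exponents: there are at least two solutions for every $K\in(0,K^*)$. Their number is always finite, and it is exactly two when $K$ is small. For $K$ close to the coefficient of the explicit stationary solution it is at least $c(m,N)\beta$, which tends to infinity as $(p,\sigma)\to(1,0)$.
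\end{abstract}

\section{Introduction}

We study the self-similar solutions of the diffusion-absorption equation
\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty),
\end{equation}
with
\begin{equation}\label{range}
1<p<m, \quad \sigma\geq0, \quad N\geq1.
\end{equation}
The ranges $p>m$ and $p<1$ are treated in \cite{IM1,IM2} and \cite{ILS}, respectively. In the range \eqref{range}, the works closest to ours are the following.

$\bullet$ For $\sigma=0$ and $N=1$, self-similar solutions with initial datum $K|x|^{2/(m-p)}$ go back to Kamin, Peletier and V\'azquez \cite{KPV} and to McLeod, Peletier and V\'azquez \cite{MPV}. As reported in \cite{IM}, these papers give a finite existence threshold for $K$, as well as infinitely many \emph{unbounded} profiles with the same $K$. Chaves and V\'azquez \cite{CV} found a bounded self-similar solution with a dead-core and zero initial datum.

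$\bullet$ For $\sigma>0$ and $N\geq1$, Iagar and Munteanu \cite{IM} obtained three types of bounded profiles: one positive at the origin, one with a dead-core, and a family vanishing at the origin like a power. They left two questions open about this family, and we answer both.

\medskip

\noindent\textbf{Main results.} The solutions under consideration are $u(x,t)=t^{-\alpha}f(|x|t^{\beta})$, where
$$
\alpha=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}, \quad \beta=\frac{m-p}{\sigma(m-1)+2(p-1)},
$$
and
\begin{equation}\label{SSODE}
(f^m)''+\frac{N-1}{\xi}(f^m)'+\alpha f-\beta\xi f'-\xi^{\sigma}f^p=0, \quad \xi>0.
\end{equation}
A \emph{profile} is a function $f\geq0$ with $f^m\in C^1(0,\infty)$ which solves \eqref{SSODE} in the sense of distributions. Put
$$
q:=\frac{\alpha}{\beta}=\frac{\sigma+2}{m-p}, \quad K_0:=[mq(mq+N-2)]^{-1/(m-p)},
$$
so that $K_0|x|^q$ is a stationary solution of Eq. \eqref{eq1}. For $K>0$, let $\cN(K)$ be the number of profiles satisfying both
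\begin{equation}\label{beh.zero}
\lim_{\xi\to0}\xi^{-q}f(\xi)=K
\end{equation}
and
\begin{equation}\label{beh.inf}
\lim_{\xi\to\infty}\xi^{\sigma}f^{p-1}(\xi)=\frac{1}{p-1}.
\end{equation}
Each of them gives a solution of Eq. \eqref{eq1} with initial datum $K|x|^q$ which is bounded at every positive time.

For $\sigma>0$, \cite[Theorem 1.3]{IM} provides $K^*\in(K_0,\infty]$ such that $\cN(K)\geq1$ for $K<K^*$. In the comments following that theorem, its authors conjecture that $\cN(K)=0$ for large $K$ and that $\cN(K)=1$ for $K<K^*$. Our first result confirms the former statement and disproves the latter.

\begin{theorem}\label{th.main}
Assume \eqref{range}. There is a number $K^*$ with
\begin{equation}\label{Kbar}
K_0<K^*\leq\overline K:=\left[\frac{2}{(q+2)(q+N)}\right]^{1/(m-p)}\left[1+(m-1)(\alpha+N\beta)^{1/(m-1)}\right]
\end{equation}
and with the following properties.
\begin{enumerate}
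\item[(a)] If $0<K<K^*$, then $2\leq\cN(K)<\infty$.
\item[(b)] At the threshold, $1\leq\cN(K^*)<\infty$.
\item[(c)] If $K>K^*$, then no profile satisfies \eqref{beh.zero}, whatever its behavior at infinity.
\end{enumerate}
\end{theorem}

In particular, for $K<K^*$ the Cauchy problem with datum $K|x|^q$ has more than one solution, even among those that are self-similar and bounded for $t>0$. The next theorem shows that the lower bound in (a) is optimal and identifies the origin of the second solution.

\begin{theorem}\label{th.two}
Assume \eqref{range}. There is $K_*>0$ such that $\cN(K)=2$ for every $K\in(0,K_*)$. As $K\to0$, the two profiles converge locally uniformly on $[0,\infty)$. One limit is zero. The other is a dead-core profile: it satisfies \eqref{beh.inf}, vanishes on some interval $[0,\xi_0]$ with $\xi_0>0$, and is positive on $(\xi_0,\infty)$.
\end{theorem}

The proof shows that all the profiles counted by $\cN$ lie on a single arc, which joins the zero profile to the dead-core profile of \cite{CV} and \cite[Theorem 1.2]{IM}. One might guess that $K$ has just one turning point along this arc. This is false in general.

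\begin{theorem}\label{th.many}
Let $m>1$ and $N\geq1$. There is $c=c(m,N)>0$ such that, for all $p\in(1,m)$ and $\sigma\geq0$,
$$
\cN(K)\geq c\beta=\frac{c\,(m-p)}{\sigma(m-1)+2(p-1)}
$$
for every $K$ in a neighborhood of $K_0$, which depends on the exponents.
\end{theorem}

\noindent\textbf{Remark.} We do not determine the exact value of $\cN(K)$ for $K\in[K_*,K^*]$. For instance, we do not know whether $\cN=2$ on all of $(0,K^*)$ when $\beta$ is small.

\medskip

In \cite{IM} the shooting starts from $\xi=0$. Here we shoot from infinity and study $K$ as a function on the curve formed by the solutions of \eqref{SSODE} satisfying \eqref{beh.inf}. The proofs use only standard ODE theory and none of the results quoted above, but several ideas are borrowed. The bound \eqref{Kbar} comes from the test function method, see \cite{MP}. The function $\chi$ in Section \ref{sec.two} generates the scaling used in the uniqueness proof of \cite[Section 5]{IM}. Multiple self-similar solutions with the same datum are known for $u_t=\Delta u+u^p$, see \cite{Na,SW}, and counting intersections with an explicit steady state is a classical way to obtain multiplicity. In our problem the intersections come from a limit equation describing backward self-similar solutions of the porous medium equation, a class studied for example in \cite{AG}. Oscillating solutions of this kind were found for the $p$-Laplacian in \cite{BV}.

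\section{An alternative formulation. Local analysis}

We have $(m-1)\alpha=1+2\beta$ and $(p-1)\alpha+\sigma\beta=1$. Introduce the positive constants
\begin{gather*}
\gamma=\frac1{p-1}\geq\alpha, \qquad \nu=\alpha+N\beta>\frac1{m-1}, \qquad \mu=\nu(\alpha+2\beta),\\
a=2m\alpha+(N-2)\beta=\nu+\alpha+2\beta+2, \qquad \kappa=m\alpha[m\alpha+(N-2)\beta]=\mu+a-1,
\end{gather*}
and note that $K_0^{m-p}=\beta^2/\kappa$. We set
\begin{equation}\label{change}
f(\xi)=K_0\xi^qh(\tau), \quad \tau=\beta^{-2}K_0^{m-1}\xi^{1/\beta}, \quad w=h^m.
\end{equation}
A dot stands for $d/d\tau$, and $D=\tau\,d/d\tau$. Then \eqref{SSODE} becomes
\begin{equation}\label{eqh}
D^2w+aDw+g(w)=\dot h, \quad g(w):=\kappa(w-w^{p/m}),
\end{equation}
and the stationary solution becomes $h\equiv1$. We write $G(w)=\int_1^wg\geq0$. Equation \eqref{eqh} is equivalent to the Li\'enard type system
\begin{equation}\label{lien}
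\tau^2\dot w=h-E-(a-1)\tau w, \qquad \dot E=\mu w-\kappa h^p,
\end{equation}
whose first equation defines $E$. Profiles correspond to solutions $(w,E)\in C^1(0,\infty)$ of \eqref{lien} with $w\geq0$. Where $h>0$ we also use the variables
$$
X=\frac{h^{1-m}}{m\tau}, \quad Y=-\frac{Dh}{h}, \quad Z=\kappa\tau h^{p-1}=\xi^{\sigma}f^{p-1}, \quad \omega=\frac YZ.
$$
They satisfy $\dot h=XDw$, $XZ=\kappa h^{p-m}/m$, and a variant of the autonomous system of \cite{IM}:
\begin{equation}\label{syst}
\left\{\begin{array}{l}
DX=X[(m-1)Y-1],\\
DY=X(Y-Z)+P(Y),\\
DZ=Z[1-(p-1)Y].
\end{array}\right.
\end{equation}
Here $P(Y)=mY^2-aY+\kappa/m$, so that $P(\alpha)=0$. It follows that
\begin{equation}\label{eqom}
ZD\omega=XZ(\omega-1)+P(Y)-Y+(p-1)Y^2.
\end{equation}
Since $(X,Z)$ determines $(\tau,h)$, each trajectory of \eqref{syst} with $X,Z>0$ comes from exactly one solution $h$.

Two elementary facts will be used often. First, by \eqref{lien}, a solution can be continued in either direction as long as $h$ stays in a compact subset of $(0,\infty)$. Second, \eqref{eqh} and uniqueness for the Cauchy problem show that, for a positive solution $h\not\equiv1$,
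\begin{equation}\label{crit}
\text{each critical point is nondegenerate: a maximum with $h>1$ or a minimum with $h<1$.}
\end{equation}

We call $h$ \emph{admissible} if it is a positive solution on $(0,\infty)$ with a limit $k=h(0^+)\in(0,\infty)$. This corresponds to \eqref{beh.zero} with $K=K_0k$. We call $h$ a \emph{tail solution} if it is a positive solution on a maximal interval $(\tau_-,\infty)$, $\tau_-\geq0$, and $Z\to\gamma$ as $\tau\to\infty$. This corresponds to \eqref{beh.inf}.

\subsection{Analysis near the origin}

\begin{lemma}\label{lem.bdd}
Let $h$ be a solution with $0<h\leq H$ on $(0,T]$. Then $h$ and $E$ have a common limit $k\geq0$ as $\tau\to0$, and $|h-k|+|E-k|\leq C\tau$ on $(0,T]$. The constant $C$ depends only on $H$, $T$ and $m,p,\sigma,N$.
\end{lemma}
\begin{proof}
Since $\dot E$ is bounded, $E=k+O(\tau)$ for some $k\in\real$, and $|\tau^2\dot w-(h-k)|\leq C_1\tau$. Let
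$$
T_1=\min\{T,(4mH^{m-1})^{-1}\}, \quad C_2=\max\{2C_1,(H+|k|)/T_1\}.
$$
At a point $\tau\leq T_1$ where $h-k\geq C_2\tau$, we have $\dot h\geq C_2/(2mH^{m-1}\tau)\geq2C_2$. Thus the inequality $h-k>C_2\tau$, once true, would persist up to $T_1$, where it is false. The inequality $h-k<-C_2\tau$ is excluded in the same way. Hence $|h-k|\leq C_2\tau$ on $(0,T_1]$, and this bound is trivial on $[T_1,T]$. In particular $k\in[0,H]$, which gives the stated dependence of $C$.
\end{proof}

\begin{lemma}\label{lem.open}
Let $h$ be admissible and $T>0$. Every solution whose data at $T$ are close to $(h,E)(T)$ is positive on $(0,T]$ and has a positive limit $k$ at the origin. This limit is a real analytic function of the data. As $\tau\to0$, the derivatives of $h(\tau)$ and $E(\tau)$ with respect to the data converge to those of $k$.
\end{lemma}
\begin{proof}
By analytic dependence on compact intervals, it suffices to treat one small $T$. We allow complex data. Let $k_0=h(0^+)$, and choose $\varrho\in(0,k_0/2)$ and $c_0>0$ such that $\operatorname{Re}z^{1-m}\geq mc_0$ on the disc $|z-k_0|\leq2\varrho$. While $h$ lies in this disc, $v=h-E$ satisfies
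$$
\Big|\dot v-\frac{h^{1-m}}{m\tau^2}v\Big|\leq\frac{C_0}{\tau}, \qquad |\dot E|\leq C_0 \qquad (\tau\leq1).
$$
By Lemma \ref{lem.bdd}, we can fix $C_1\geq2C_0/c_0$ and then $T<\min\{1,c_0/2,\varrho/(C_0+C_1)\}$ so that the given solution satisfies
$$
|v(T)|<C_1T, \quad |E(T)-k_0|<\varrho.
$$
Take any complex data satisfying these two inequalities and solve backwards. At a point where $|v|=C_1\tau$ we have $d|v|/d\tau\geq c_0C_1/(2\tau)>C_1$, so no such point is reached. Since also $|E-E(T)|\leq C_0T$, the function $h$ stays in the disc on $(0,T]$. Thus $h(\tau)$ and $E(\tau)$ are holomorphic in the data and converge uniformly to a common limit as $\tau\to0$. All the assertions follow.
\end{proof}

The next lemma implies that every profile satisfying \eqref{beh.zero} with $K>0$ corresponds to an admissible solution.

\begin{lemma}\label{lem.pos}
Let $(w,E)$ solve \eqref{lien} on $(0,\infty)$, with $w\geq0$. If $h(\tau_0)>0$, then $h>0$ on $[\tau_0,\infty)$. If $h(0^+)=E(0^+)=0$, then $h$ vanishes identically near the origin.
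\end{lemma}
\begin{proof}
Suppose that $\tau_1$ is the first zero after $\tau_0$. Then $\dot w(\tau_1)=0$, so $E(\tau_1)=0$. By \eqref{crit}, $h$ decreases in a left neighborhood of $\tau_1$, and there $E(\tau)\leq\kappa(\tau_1-\tau)h^p(\tau)$. The first equation of \eqref{lien} then gives $\dot w>0$ just before $\tau_1$, a contradiction.

If the second assertion failed, $h$ would be positive on $(0,\infty)$ by the first one. For small $\tau$ we would have $\dot E<0$, hence $E<0$ and $\tau^2\dot w\geq h/2$. This means $(h^{m-1})\dot{}\geq(m-1)/(2m\tau^2)$, which is impossible since $\tau^{-2}$ is not integrable at zero.
\end{proof}

\subsection{Analysis at infinity}

\begin{lemma}\label{lem.tail}
The tail solutions can be listed without repetition as $h_b$, $b\in\real$, so that the following holds.
\begin{enumerate}
\item[(i)] Near each $b_0$ there is a smooth local coordinate on the $b$-axis in which $(h_b,E_b)(\tau)$ is real analytic, for each $\tau>\tau_-(b_0)$. There is $T$ such that $\dot h_b<0$ on $[T,\infty)$ for all $b$ near $b_0$.
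\item[(ii)] The function $\phi=\partial_bw_b$ is positive for large $\tau$, and $Y$, $DY$, $\phi$, $D\phi$ are bounded as $\tau\to\infty$.
\item[(iii)] There are $\delta\in(0,\gamma)$ and, for $|b|$ large, points $\tau_b$ such that, along $h_b$,
$$
Z(\tau_b)=\gamma\pm\delta, \quad Y(\tau_b)\to\gamma\pm\delta, \quad \tau_b\to\infty \qquad \text{as } b\to\pm\infty.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
Along a tail solution $X\to\infty$. Given $\epsilon>0$, for large $\tau$ we therefore have $\pm DY>0$ whenever $Y=\gamma\pm\epsilon$. If $|Y-\gamma|\geq\epsilon$ at such a $\tau$, this inequality persists and $|\ln Z|\to\infty$, which is false. Hence $Y\to\gamma$.

\step{Step 1. A fixed point problem.} Put $v=Y-Z$, $d=Z-\gamma$, $R=(m-1)Y-1$ and $\lambda=(p-1)/(m-p)$. Near $v=d=0$, $R$ is close to $1/\lambda$, and we may use $X$ as independent variable:
\begin{equation}\label{vd}
\begin{split}
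v'&=\frac vR+\frac{P(Y)+(p-1)Z(v+d)}{XR}=:\lambda v+N_1,\\
Xd'&=-\frac{(p-1)Z}{R}(v+d)=:-\lambda(v+d)+N_2.
\end{split}
\end{equation}
The functions $N_1=v\,O(|v|+|d|)+O(1/X)$ and $N_2=O(|v|^2+|d|^2)$ are holomorphic in $(v,d)$ in a fixed neighborhood of the origin. Take $\delta$ small, then $X_0$ large, and let $X_1\geq X_0$. Let $\mathcal B$ be the closed ball of radius $2\delta$ in the space of bounded continuous maps $(v,d):[X_1,\infty)\to\mathbb C^2$, with norm $\max\{4\|v\|_\infty,\|d\|_\infty\}$. The solutions of \eqref{vd} in $\mathcal B$ with $d(X_1)=d_1$ are those of
$$
v(X)=-\int_X^\infty e^{\lambda(X-s)}N_1\,ds, \qquad
d(X)=d_1\Big(\frac{X_1}{X}\Big)^{\lambda}+\int_{X_1}^X\Big(\frac sX\Big)^{\lambda}(N_2-\lambda v)\frac{ds}{s}.
$$
For complex $|d_1|<5\delta/4$, the right-hand sides are bounded by $C(\delta^2+1/X_0)$ and $7\delta/4+C\delta^2$. They define a map of $\mathcal B$ into itself with Lipschitz constant at most $1/4+C(\delta+1/X_0)<1$. So there is a unique fixed point. It is holomorphic in $d_1$, and real when $d_1$ is real.

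The first integral equation gives $\sup_{s\geq X}|v|\leq C\delta\sup_{s\geq X}|v|+C/X$, whence
\begin{equation}\label{vbound}
|v|\leq C/X\leq\delta/4.
\end{equation}
For $d_1\in[-\delta,\delta]$, the second equation of \eqref{vd} now shows that $|d|<\delta$ for $X>X_1$ and that $d\to0$. The fixed point thus defines a tail solution, with $Y>0$ on the part just constructed.

\step{Step 2. The global parameter.} Let $\cT(X_1)$ be the arc of tail solutions given by $d_1\in(-\delta,\delta)$. Every tail solution lies on one of these arcs. If $X_2>X_1$, then $\cT(X_2)$ contains $\cT(X_1)$ and its two endpoints, and the change of parameter $d_1\mapsto d(X_2)$ is analytic.

The derivative of this map cannot vanish. Otherwise, by the chain rule, $\partial(v,d)/\partial d_1$ would vanish on $[X_2,\infty)$. As it solves a linear system, it would vanish at $X_1$, where its second component is $1$. By continuity in $X_2$, the derivative is positive.

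The set of tail solutions is therefore an increasing union of open arcs, each relatively compact in the next, and it is diffeomorphic to $\real$. We take for $b$ any smooth increasing global coordinate. Then (i) holds, with $d_1$ as local coordinate.

\step{Step 3. Proof of (ii) and (iii).} By \eqref{vbound}, $DY=Xv+P(Y)$ is bounded. The derivatives $\partial_bv$ and $\partial_bd$ at fixed $X$ are bounded by Cauchy's estimates, and $\partial_bd>0$ by Step 2. The derivative of $\ln h_b$ at fixed $\tau$ is $r=\phi/(mw)$, and the chain rule gives
$$
r=\frac{R\,\partial_bd}{(m-p)Z}, \qquad -Dr=\partial_b(v+d)-\frac{(m-1)r\,DY}{R}.
$$
This proves (ii).

Given $X_1$, we have $h_b\notin\cT(X_1)$ for $|b|$ large. Let $X_2=\inf\{X\geq X_1:h_b\in\cT(X)\}$. The pair $(v,d)$ extends to a neighborhood of $X_2$, and it satisfies \eqref{vbound} and $|d|\leq\delta$ at $X_2$. If $|d(X_2)|<\delta$, then $h_b\in\cT(X)$ for all $X\geq X_1$ near $X_2$, which is impossible. So $h_b$ is an endpoint of $\cT(X_2)$, and $d(X_2)=\pm\delta$ according to the side of $\cT(X_1)$ on which it lies. Let $\tau_b$ be the corresponding value of $\tau$. Since $X_2\to\infty$ as $|b|\to\infty$, we get $v(X_2)\to0$, $h_b(\tau_b)\to0$ and $\tau_b\to\infty$.
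\end{proof}

\section{Preparatory results of global analysis: bounds and trapping}

We start with estimates whose constants depend only on $m,p,\sigma,N$.

\begin{proposition}\label{prop.est}
Every admissible solution satisfies $K_0k\leq\overline K$ and
\begin{equation}\label{apriori}
h\leq C, \qquad |h-k|+|E-k|\leq C\tau \qquad \text{on } (0,\infty).
\end{equation}
If it is also a tail solution, then $h\leq C\tau^{-\alpha}$.
\end{proposition}
\begin{proof}
Multiply the second equation of \eqref{lien} by $\varphi=1-(\tau/T)^{\nu}$ and integrate by parts on $(0,T)$, using the first equation. Since $E(0^+)=k$ and $\nu(a-\nu-2)=\mu$, we obtain
\begin{equation}\label{ident}
k+\nu Tw(T)+\mu\int_0^Th^m\,d\tau=\int_0^T\big(\kappa\varphi h^p+|\dot\varphi|h\big)\,d\tau.
\end{equation}
With $h_1=(2\kappa/\mu)^{1/(m-p)}$ we have
$$
\kappa h^p\leq\frac\mu2h^m+\kappa h_1^p, \qquad |\dot\varphi|h\leq\frac\mu2h^m+\Big(\frac2\mu\Big)^{1/(m-1)}|\dot\varphi|^{m/(m-1)}.
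$$
Moreover, since $m\nu-1>\nu$,
$$
\int_0^T|\dot\varphi|^{m/(m-1)}\,d\tau=\frac{(m-1)\nu^{m/(m-1)}}{(m\nu-1)T^{1/(m-1)}}\leq(m-1)\Big(\frac\nu T\Big)^{1/(m-1)}.
$$
Therefore
\begin{equation}\label{est1}
k+\nu Tw(T)\leq\kappa h_1^pT+(m-1)\Big(\frac{2\nu}{\mu T}\Big)^{1/(m-1)}, \quad T>0.
\end{equation}
The choice $T=h_1^{1-p}/\kappa$ gives $k\leq h_1[1+(m-1)\nu^{1/(m-1)}]$, which is $K_0k\leq\overline K$.

Using \eqref{ident} with $T=1$, and $\mu/4$ in place of $\mu/2$, we get $\int_0^1w\leq C_0$. Hence $|E|\leq C_1$ on $(0,1]$. Fix $H>C_1+2(a-1)C_0$ so large that $T_0:=C_0H^{-m}\leq1/2$. There is a point of $[T_0,2T_0]$ at which $h\leq H$. On the other hand, \eqref{lien} gives $\dot w>0$ at every $\tau\leq2T_0$ where $h=H$. Thus $h\leq H$ on $(0,T_0]$. On $[T_0,\infty)$ the function $h$ is bounded by \eqref{est1}. Now \eqref{apriori} follows from Lemma \ref{lem.bdd} and the boundedness of $\dot E$.

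Finally, $\tau^{\alpha}h=(Z/\kappa)^{\gamma}\tau^{\alpha-\gamma}$. At a local maximum of this function, $Y=\alpha$ and $DY\geq0$, so $Z\leq\alpha\leq\gamma$. For a tail solution we deduce that $\tau^\alpha h\leq\max\{h(1),(\gamma/\kappa)^{\gamma}\}$ on $[1,\infty)$.
\end{proof}

\begin{lemma}\label{lem.comp}
Every sequence of admissible solutions has a subsequence along which $(w,E)$ converges, locally uniformly on $[0,\infty)$, to a solution of \eqref{lien}. The limit is admissible if it is positive at $\tau=0$. Otherwise it vanishes identically near $\tau=0$.
\end{lemma}
\begin{proof}
By \eqref{apriori} and \eqref{lien}, the sequence is locally bounded and equicontinuous on $[0,\infty)$. Apply the Arzel\`a-Ascoli theorem and Lemma \ref{lem.pos}.
\end{proof}

The next result says that the oscillations of a tail solution shrink as $\tau$ decreases.

\begin{proposition}\label{prop.trap}
Let $\bar\tau$ be a critical point of a tail solution $h$. If it is a maximum, then $h\leq h(\bar\tau)$ on $(\tau_-,\bar\tau]$. If it is a minimum, then $h\geq h(\bar\tau)$ on $(\tau_-,\bar\tau]$, and $h$ is admissible.
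\end{proposition}
\begin{proof}
In the variable $s=-\ln\tau$ we have $w''=(a-X)w'-g(w)$. Let $s_1<s_2<\dots$ be the critical points, $w_i=w(s_i)$, and put $s_0=-\infty$, $w_0=0$. Suppose that $w_{i+1}$ lies strictly between $w_{i-1}$ and $w_i$. This holds for $i=1$ if $s_2$ exists. We claim that the monotone arc starting at $s_{i+1}$ does not reach the value $w_i$.

We compare it with the arc on $(s_{i-1},s_i)$. Assume that both are increasing; if they are decreasing, the same computation applies with $-w$ as variable. Regard $w'$ and $X$ as functions of $w$, denoted by $v_1,X_1$ on the earlier arc and by $v_2,X_2$ on the later one. Then $X_2>X_1$, because $\tau$ is smaller on the later arc. Hence
$$
\frac12\frac{d}{dw}(v_1^2-v_2^2)=(a-X_1)(v_1-v_2)+(X_2-X_1)v_2\geq\frac{a-X_1}{v_1+v_2}(v_1^2-v_2^2).
$$
The function $|a-X_1|/v_1$ is integrable on $(w_{i+1},w_i)$, since the earlier arc crosses this interval in finite time. Also $v_1>v_2=0$ at $w_{i+1}$. By Gronwall's inequality, $v_1^2-v_2^2$ has a positive lower bound on the common range. As $v_1=0$ at $w_i$, the claim follows.

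By induction, the intervals with endpoints $w_i$ and $w_{i+1}$ are nested, which gives both inequalities. If there is a minimum, then $w_2\leq w\leq w_1$ for $s\geq s_1$. Thus $\tau_-=0$, and $h$ is admissible by Lemma \ref{lem.bdd}.
\end{proof}

We now describe the two ends of the family $h_b$. Let
$$
\cA=\{b\in\real:h_b\text{ is admissible}\}, \qquad k(b)=h_b(0^+) \quad (b\in\cA).
$$
By Lemmas \ref{lem.open} and \ref{lem.tail}, $\cA$ is open and $k$ is analytic in the local coordinates. Moreover,
\begin{equation}\label{count}
\cN(K)=\#\{b\in\cA:K_0k(b)=K\}.
\end{equation}

\begin{proposition}\label{prop.ends}
(i) For $b$ near $-\infty$ we have $b\in\cA$ and $\dot h_b<0$ on $(0,\infty)$. Moreover, $k(b)\to0$ as $b\to-\infty$.

(ii) The set $\cA$ is bounded from above.

(iii) For every $T>0$ there is $b\in\real$ such that $h_b(T)=1/2$ and $\dot h_b<0$ on $[T,\infty)$.
\end{proposition}
\begin{proof}
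\textbf{Step 1. The limit $b\to-\infty$.} Fix $\epsilon\in(0,1)$ with $(1+2\epsilon)(\gamma-\delta)\leq\gamma$. For $b$ near $-\infty$, Lemma \ref{lem.tail} gives $|\omega-1|<\epsilon$ and $h^{1-p}\geq(p-1)\kappa(1+2\epsilon)\tau_b$ at $\tau_b$. We have $(h^{1-p})\dot{}=(p-1)\kappa\omega$. So, as long as $|\omega-1|\leq\epsilon$ on $[\tau,\tau_b]$,
\begin{equation}\label{left}
h^{1-p}(\tau)\geq(p-1)\kappa(\epsilon\tau_b+\tau).
\end{equation}
This implies $Z\leq\gamma$, $0<Y\leq2\gamma$ and $XZ\geq c\tau_b^{(m-p)/(p-1)}$. When $\tau_b$ is large, \eqref{eqom} shows that $D\omega$ has the sign of $\omega-1$ at any point where $|\omega-1|=\epsilon$. No such point can be reached backwards. Thus $\dot h_b<0$ and \eqref{left} hold on $(0,\tau_b]$, so that $b\in\cA$ and $k(b)\leq C\tau_b^{-\gamma}$. On $[\tau_b,\infty)$ we have $Y>0$ by the construction in Lemma \ref{lem.tail}. This proves (i).

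\step{Step 2. The limit $b\to+\infty$.} Let $T(b)=\sup\{\tau:h_b(\tau)\geq1/2\}$, with $T(b)=0$ if this set is empty. We show that $T(b)\to\infty$. Since $XZ=\kappa h^{p-m}/m$, there is $h_2\in(0,1/2)$ such that $DY<0$ whenever $Y=\gamma+\delta/2$, $Z\geq\gamma+\delta$ and $h\leq h_2$. Going backwards from $\tau_b$, the inequalities $Y>\gamma+\delta/2$ and $Z\geq\gamma+\delta$ therefore persist while $h\leq h_2$. In this range
$$
h(\tau)\geq h(\tau_b)(\tau_b/\tau)^{\gamma+\delta/2}\geq c\,\tau_b^{\delta/2}\tau^{-\gamma-\delta/2}.
$$
So $h$ reaches $h_2$ at a point $\tau_b'$, with $\tau_b'\to\infty$ and $Y(\tau_b')>\alpha$.

Continue backwards. While $h\geq h_2$ and $\tau\geq(2h_2)^{1/\alpha}\tau_b'$, we have $Z>\alpha$ if $b$ is large. Then $DY<0$ whenever $Y=\alpha$, so $Y>\alpha$ persists and $h\geq h_2(\tau_b'/\tau)^{\alpha}$. Hence $T(b)\geq(2h_2)^{1/\alpha}\tau_b'\to\infty$. Since $T(b)$ is bounded on $\cA$ by Proposition \ref{prop.est}, we obtain (ii).

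\step{Step 3. Proof of (iii).} The largest critical point of $h_b$, if any, is a maximum. By \eqref{crit}, $\dot h_b<0$ at all positive $\tau\geq T(b)$. This transversality and Lemma \ref{lem.tail}(i) show that $T(b)$ is continuous where it is positive. If $T(b_0)=0$, then $h_{b_0}$ is defined and smaller than $1/2$ on $(0,\infty)$, and continuity at $b_0$ follows from the same lemma. By Steps 1 and 2, $T(b)$ takes every positive value.
\end{proof}

The last preparatory result is needed only for Theorem \ref{th.main}(c).

\begin{proposition}\label{prop.dich}
An admissible solution either is a tail solution or satisfies $(w,Dw)\to(1,0)$ as $\tau\to\infty$.
\end{proposition}
\begin{proof}
Let $y=Dw-h/\tau$, so that $Dy=-ay-g(w)-(a-1)h/\tau$. Since $h$ is bounded,
$$
D\Big(\frac{y^2}2+G(w)\Big)=-ay^2+\frac h\tau\big[g(w)-(a-1)y\big]\leq-\frac a2y^2+\frac C\tau, \quad \tau\geq1.
$$
Thus $y^2/2+G(w)$ converges, $\int_1^\infty y^2\,d\tau/\tau<\infty$, and $Dy$ is bounded. It follows that $y\to0$ and that $G(w)$ converges. Then $w$ converges, and its limit is a zero of $g$ by the equation for $y$. It remains to treat the case $h\to0$.

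In that case $XZ\to\infty$, and $Y>0$ for large $\tau$ by \eqref{crit}. Fix $\epsilon\in(0,1)$. If $\omega\geq1+\epsilon$ at some large $\tau$, this persists by \eqref{eqom}. Then $DY\geq\epsilon XZ+P(Y)\geq1+Y^2$, and $Y$ blows up at a finite $\tau$. If $\omega\leq1-\epsilon$ and $Y\leq2\gamma$ at some large $\tau$, then $D\omega<0$ and $DY\leq-1$ until $Y$ vanishes. Both situations are impossible, so
$$
\min\{2\gamma,(1-\epsilon)Z\}\leq Y\leq(1+\epsilon)Z
$$
for large $\tau$. Since $DZ=Z(1-Y/\gamma)$, we get $\gamma/(1+\epsilon)\leq\liminf Z\leq\limsup Z\leq\gamma/(1-\epsilon)$. Hence $Z\to\gamma$.
\end{proof}

\section{Proof of Theorem \ref{th.two}}\label{sec.two}

We prove this theorem first because its proof identifies the set $\cA$. The main point is the sign of $k'(b)$ near the boundary of $\cA$, which we read from the linearized equation. Along an admissible solution $h$, define
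$$
\eta[\varphi]=\tau\big[(X-a+1)\varphi-D\varphi\big], \qquad \cL\varphi=(\mu-pXZ)\varphi-\frac{d}{d\tau}\eta[\varphi].
$$
If $\varphi$ is a variation of $w$, then $\eta[\varphi]$ is the corresponding variation of $E$, and $\cL\varphi=0$ is the linearization of \eqref{lien}. Let
$$
\psi=Dw, \qquad \chi=mw+(m-1)\psi.
$$
From \eqref{eqh} and \eqref{lien} we find $\eta[\psi]=\tau(\psi+g(w))$ and $\eta[mw]=mE-(m-1)h$, and then
\begin{equation}\label{Lpsi}
\cL\psi=-\dot h, \qquad \cL\chi=\kappa(m-p)h^p.
\end{equation}
Let $\zeta$ be a solution of the adjoint equation
\begin{equation}\label{adj}
\frac{d}{d\tau}(\tau^2\dot\zeta)+\tau(X-a+1)\dot\zeta+(\mu-pXZ)\zeta=0.
\end{equation}
Then $I[\varphi]:=\zeta\eta[\varphi]+\tau^2\dot\zeta\varphi$ satisfies $\frac{d}{d\tau}I[\varphi]=-\zeta\cL\varphi$.

\begin{lemma}\label{lem.adj}
Let $h$ be admissible. Then \eqref{adj} has a solution with $\zeta(0^+)=1$ and $\dot\zeta$ bounded near zero. For any such solution,
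\begin{equation}\label{Ipsi}
I[\psi](\tau)=\int_0^\tau\zeta\dot h, \qquad I[\chi](\tau)=k-\kappa(m-p)\int_0^\tau\zeta h^p.
\end{equation}
If $\cL\varphi=0$, then $I[\varphi]$ is constant and equals the derivative of $k$ in the direction $\varphi$. Finally, for each $T>0$ there is $H_T\in(0,1)$, independent of $h$, with the following property: if $h\leq H_T$ on $(0,\tau_1]$ and $\tau_1\leq T$, then $\zeta$ can be chosen so that $e^{-\tau}\leq\zeta\leq e^{\tau}$ on $(0,\tau_1]$.
\end{lemma}
\begin{proof}
The equation for $r=\dot\zeta/\zeta$ is
$$
\tau^2\dot r=-\frac{h^{1-m}}{m}\big(r-p\kappa h^{p-1}\big)+(a-3)\tau r-\tau^2r^2-\mu.
$$
Since $h$ is bounded, an interval $[-r_0,r_0]$ is forward invariant on $(0,\tau_1]$ if we take $r_0$ large and then $\tau_1$ small. In the situation of the last assertion, with $H_T$ small, the same is true for $r_0=1$ and the given $\tau_1$. The solutions with $r(1/j)=0$ converge, along a subsequence, to a solution with $|r|\leq r_0$ on $(0,\tau_1]$. Take $\zeta=\exp\int_0^\tau r$, and extend it to $(0,\infty)$ by the linear equation \eqref{adj}.

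By \eqref{apriori} and \eqref{lien}, $\psi$ is bounded near zero. Hence $I[\psi](0^+)=0$ and $I[\chi](0^+)=k$, and \eqref{Ipsi} follows from \eqref{Lpsi}. If $\cL\varphi=0$, Lemma \ref{lem.open} shows that $\varphi$ is bounded near zero and that $\eta[\varphi]$ tends to the derivative of $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.two}]
\textbf{Step 1. The boundary of $\cA$.} Let $\bar b\in\partial\cA$, and let $b_j\in\cA$ tend to $\bar b$. Any limit $h_*$ of $h_{b_j}$ given by Lemma \ref{lem.comp} coincides with $h_{\bar b}$ on $(\tau_*,\infty)$, where $\tau_*=\tau_-(\bar b)$. It is not admissible, since $\bar b\notin\cA$. By Lemmas \ref{lem.comp} and \ref{lem.pos}, $\tau_*>0$ and $h_*=0$ on $[0,\tau_*]$. So the whole sequence converges to $h_*$, which corresponds to a dead-core profile, and $k(b_j)\to0$. By Proposition \ref{prop.trap}, $h_*$ has no minimum in $(\tau_*,\infty)$. It thus has exactly one critical point there, a nondegenerate maximum at which $h_*>1$.

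\step{Step 2. A formula for $k'$.} Let $b\in\cA$ and $\phi=\partial_bw_b$, so that $\cL\phi=0$ and $I[\phi]=k'(b)$. Up to a term of order zero, $\cL=D^2+(a-X)D$. Let $\Omega>0$ solve $D\Omega=(a-X)\Omega$. Since $X$ grows like a positive power of $\tau$, $\Omega$ decays faster than any power at infinity. By Lemma \ref{lem.tail}(ii), for $\varphi\in\{\psi,\chi\}$,
\begin{equation}\label{wr}
W[\varphi]:=\Omega(\varphi D\phi-\phi D\varphi)=\int_\tau^\infty\Omega\,\phi\,\cL\varphi\,\frac{ds}{s}.
\end{equation}
The definition of $I$ gives $I[\phi]\varphi-I[\varphi]\phi=-\tau\zeta W[\varphi]/\Omega$, that is,
\begin{equation}\label{key}
k'(b)\varphi=I[\varphi]\phi-\frac{\tau\zeta}{\Omega}W[\varphi].
\end{equation}

Suppose that $\dot h_b<0$ on $(\tau_0,\infty)$, where $\tau_0>0$. We claim that
\begin{equation}\label{signs}
\phi>0, \quad W[\psi]>0, \quad W[\chi]>0 \qquad \text{on } [\tau_0,\infty).
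\end{equation}
Indeed, $\phi>0$ near infinity. At a largest zero of $\phi$ in $[\tau_0,\infty)$ we would have $W[\psi]=\Omega\psi D\phi\leq0$, whereas \eqref{wr} and \eqref{Lpsi} give $W[\psi]>0$. So $\phi>0$, and the other two inequalities follow from the same formulas.

\step{Step 3. $k'>0$ near $-\infty$.} For $b$ near $-\infty$, Proposition \ref{prop.ends} gives $\dot h_b<0$ and $h_b\leq H_1$ on $(0,\infty)$. We may thus take $\zeta>0$ on $(0,1]$, and then $I[\psi](1)<0$. By \eqref{key} and \eqref{signs}, $k'(b)\psi(1)<0$. Hence $k'(b)>0$.

\step{Step 4. $k'<0$ near $\partial\cA$.} Keep the notation of Step 1 and put $T=\tau_*+1$. Fix $\tau_1\in(\tau_*,T)$, to the left of the maximum point of $h_*$, such that $h_*(\tau_1)<H_T$. Write $h=h_{b_j}$ and $k=k(b_j)$, with $j$ large. Then $h\leq H_T$ on $(0,\tau_1]$, and we choose $\zeta$ with $e^{-\tau}\leq\zeta\leq e^{\tau}$ there. The convergence to $h_*$ holds in $C^2_{\rm loc}(\tau_*,\infty)$. Together with Lemma \ref{lem.tail}(i), this shows that $h$ has exactly one critical point $\tau_M$ in $[\tau_1,\infty)$, which is a maximum.

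By \eqref{crit}, $h$ has at most one critical point in $(0,\tau_1]$, a minimum. Its total decrease on this interval is therefore at most $k$, and
$$
I[\psi](\tau_1)\geq e^{-\tau_1}\big(h(\tau_1)-k\big)-e^{\tau_1}k>0
$$
for large $j$. Suppose that $\zeta$ has a first zero $\tau_2\in(\tau_1,\tau_M]$. Then \eqref{Ipsi} gives $I[\psi](\tau_2)>0$, while by definition $I[\psi](\tau_2)=\tau_2^2\dot\zeta(\tau_2)\psi(\tau_2)\leq0$. Hence $\zeta>0$ on $(0,\tau_M]$, and
$$
I[\chi](\tau_M)\leq k-\kappa(m-p)e^{-\tau_1}\int_0^{\tau_1}h^p.
$$
The right-hand side is negative for large $j$, because $k\to0$ and $\int_0^{\tau_1}h_*^p>0$. Since $\chi(\tau_M)=mw(\tau_M)>0$, \eqref{key} and \eqref{signs} at $\tau_M$ yield $k'(b_j)<0$. The sequence was arbitrary, so $k'<0$ at all points of $\cA$ near $\bar b$.

\step{Step 5. End of the proof.} The function $k$ is positive on $\cA$ and tends to zero at $\partial\cA$. By Step 4, no component of $\cA$ has a finite left endpoint. In view of Proposition \ref{prop.ends}, there is $b_*\in\real$ such that
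\begin{equation}\label{arc}
\cA=(-\infty,b_*), \qquad \lim_{b\to-\infty}k(b)=\lim_{b\to b_*}k(b)=0.
\end{equation}
Moreover, $k$ is strictly increasing near $-\infty$, strictly decreasing near $b_*$, and bounded away from zero on the remaining compact interval. So each small positive value is taken exactly twice, and $\cN(K)=2$ for small $K$ by \eqref{count}. As $K\to0$, the two parameters tend to $-\infty$ and to $b_*$. The limits of the profiles are given by Proposition \ref{prop.ends}(i) and Step 1.
\end{proof}

\section{Proof of Theorem \ref{th.main}}

For $b\in\cA$, let $n(b)$ be the number of zeros of $h_b-1$ in $(0,\infty)$. They are simple, by \eqref{crit}. The following lemma turns these zeros into oscillations of $k$.

\begin{lemma}\label{lem.zeros}
Assume that $n(b)\geq J$ for some $b\in\cA$ and some integer $J\geq1$. Then $\sup k>1$, and $\cN(K)\geq J$ for all $K$ in a neighborhood of $K_0$.
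\end{lemma}
\begin{proof}
We first find $\tau_0>0$ such that, for every $b\in\cA$, $h_b-1$ has at most one zero in $(0,\tau_0]$. Put $U=w-1$ and $\widetilde E=E-1+(a-1)\tau$. Then
$$
\widetilde E=h-1-\tau^2\dot U-(a-1)\tau U, \qquad \Big|\frac{d\widetilde E}{d\tau}\Big|=|\mu U-\kappa(h^p-1)|\leq(\mu+\kappa)|U|.
$$
Also $|h-1|\geq c_0|U|$ for some $c_0>0$ independent of $b$, by \eqref{apriori}. Suppose that $U>0$ between two consecutive zeros $\tau'<\tau''$, and let $\bar\tau$ be its maximum point there. Since $\widetilde E(\tau')\leq0$,
$$
[c_0-(a-1)\bar\tau]U(\bar\tau)\leq\widetilde E(\bar\tau)\leq(\mu+\kappa)\bar\tau U(\bar\tau).
$$
Thus $\tau''>\bar\tau\geq\tau_0:=c_0/(2\kappa)$. The case $U<0$ is symmetric.

There are no zeros for large $\tau$, uniformly in $b\in\cA$, by Proposition \ref{prop.est}. So $n(b)$ is finite. Given $\hat b\in\cA$, choose $\tau_1\leq\tau_0$ with $h_{\hat b}\neq1$ on $(0,\tau_1]$. For $b$ near $\hat b$, the function $h_b-1$ has exactly $n(\hat b)$ zeros in $[\tau_1,\infty)$. Hence $n(b)\in\{n(\hat b),n(\hat b)+1\}$. If $k(\hat b)\neq1$, then \eqref{apriori} shows that $n(b)=n(\hat b)$ for $b$ near $\hat b$.

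By \eqref{arc} and analyticity, the set $\{k=1\}$ is finite. On each complementary interval $n$ is constant, and its values on adjacent intervals differ by at most one. It equals zero on the first interval and is at least $J$ on some interval. Hence there are $b_0<b_1<\dots<b_J$ with $n(b_i)=i$ and $k(b_i)\neq1$. Since $h_b<1$ near infinity, $k(b_i)-1$ has the sign $(-1)^{i+1}$. The conclusion follows from the intermediate value theorem and \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
\textbf{Step 1. Existence and multiplicity.} By \eqref{arc}, $k$ attains its maximum $k^*$, and we set $K^*=K_0k^*$. Every value in $(0,k^*)$ is taken on both sides of a maximum point. The positive level sets of $k$ are compact. They are finite, because $k$ is analytic in the local coordinates and is not constant on the interval $\cA$. This proves (a) and (b).

The bound $K^*\leq\overline K$ is part of Proposition \ref{prop.est}. For $b$ near $b_*$ we have $\max h_b>1$, by Step 1 in Section \ref{sec.two}, so $n(b)\geq1$. Lemma \ref{lem.zeros} then gives $K^*>K_0$.

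\step{Step 2. Non-existence.} By Proposition \ref{prop.est} and Lemma \ref{lem.comp}, some admissible solution $\hat h$ maximizes $h(0^+)$ among \emph{all} admissible solutions. To prove (c), it suffices to show that $\hat h$ is a tail solution.

If it is not, then $(\hat w,D\hat w)\to(1,0)$ by Proposition \ref{prop.dich}. Consider the energy
$$
\mathcal E=\tfrac12(Dw)^2+G(w), \qquad D\mathcal E=(X-a)(Dw)^2.
$$
Choose $T$ so large that $X\leq a$ whenever $\tau\geq T$ and $h\geq1/2$, and that $\mathcal E(T)<G(2^{-m})$ for $\hat h$. For any solution with nearby data at $T$, the inequality $\mathcal E<G(2^{-m})$ persists for $\tau\geq T$, since it forces $h>1/2$. Such a solution is global and positive, and it is admissible by Lemma \ref{lem.open}.

So $k$, as a function of the data at $T$, has a local maximum at $\hat h$. By Lemma \ref{lem.adj}, $I[\varphi]=0$ for every solution of $\cL\varphi=0$. This is false: at a point where $\zeta\neq0$, prescribe $\varphi=0$ and $\dot\varphi=1$.
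\end{proof}

\section{Proof of Theorem \ref{th.many}}

Fix $m$ and $N$, and note that $\beta\to\infty$ if and only if $(p,\sigma)\to(1,0)$. In this limit
$$
A:=\frac a\beta=2mq+N-2 \quad\text{and}\quad B:=\frac{\kappa}{\beta^2}=mq(mq+N-2)
$$
tend to positive numbers $A_0$ and $B_0$, obtained by setting $q=2/(m-1)$. We use the variable $\theta=-\beta\ln(ma\tau)$ and denote $d/d\theta$ by a prime. Equation \eqref{eqh} becomes
\begin{equation}\label{eqth}
w''+A\big(e^{\theta/\beta}h^{1-m}-1\big)w'+B(w-h^p)=0.
\end{equation}
The origin of $\theta$ is the point where the damping at $h=1$ changes sign. Equivalently,
\begin{equation}\label{systh}
w'=y+A\big(w-me^{\theta/\beta}h\big), \qquad y'=B(h^p-w)+\frac{mA}{\beta}e^{\theta/\beta}h.
\end{equation}
The limit system is
\begin{equation}\label{limit}
w'=y+F(w), \qquad y'=-g_0(w),
\end{equation}
where $F(w)=A_0(w-mw^{1/m})$ and $g_0(w)=B_0(w-w^{1/m})$.

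Let $\Lambda=\sqrt{g_0'(1)}>0$. We shall use a standard rotation estimate. Let $U\not\equiv0$ solve $U''+c_1(\theta)U'+c_2(\theta)U=0$ on an interval of length $L$, where
\begin{equation}\label{rot}
|c_1|+|c_2-\Lambda^2|/\Lambda\leq\Lambda/2.
\end{equation}
Then $U$ has at least $\Lambda L/(2\pi)-1$ zeros there. Indeed, the polar angle $\vartheta$ of $(U',\Lambda U)$ satisfies
$$
\vartheta'=\Lambda\cos^2\vartheta+\frac{c_2}{\Lambda}\sin^2\vartheta+c_1\sin\vartheta\cos\vartheta\geq\frac\Lambda2.
$$

\begin{lemma}\label{lem.limit}
Let $(w,y)$ solve \eqref{limit} on $(-\infty,0]$, with $w\geq0$, $w'\geq0$ and $w(0)=2^{-m}$. Then it extends to all $\theta\geq0$, with $w>0$ there. Moreover, $w\to1$ as $\theta\to\infty$, and $w-1$ changes sign infinitely many times.
\end{lemma}
\begin{proof}
On $(-\infty,0]$ we have $y'\geq0$ and $y\geq-F(w)\geq0$. So $(w,y)$ converges as $\theta\to-\infty$ to an equilibrium with $w<1$, which must be $(0,0)$.

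We use a Lyapunov function suggested by Filippov's transformation for Li\'enard equations. Put $\ell=A_0/B_0$, $G_0(w)=\int_1^wg_0\geq0$ and
$$
V(w,y)=e^{\ell y}\Big[\ell G_0(w)+F(1)+y-\frac1\ell\Big], \qquad Q(w)=F(w)-F(1)-\ell G_0(w).
$$
Since $dF/dw=\ell g_0(w)/w$, we have $dQ/dw=\ell g_0(w)(1/w-1)<0$ for $w\neq0,1$. As $Q(1)=0$, the function $Q$ has the sign of $1-w$. Along \eqref{limit},
$$
V'=\ell e^{\ell y}g_0(w)Q(w)\leq0,
$$
with strict inequality unless $w\in\{0,1\}$. Therefore $V_1:=V(w(0),y(0))<V(0,0)$.

On the line $w=0$ we have $V(0,y)=e^{\ell y}[y-Q(0)-1/\ell]$. Hence $V(0,0)<0$, and $\partial_yV(0,y)=\ell e^{\ell y}[y-Q(0)]<0$ for $y\leq0$. Consider the set
$$
\Sigma=\{(w,y):w\geq0,\ V(w,y)\leq V_1\}.
$$
It is compact: the inequality $e^{\ell y}[F(1)+y-1/\ell]\leq V_1<0$ bounds $y$ on both sides, and then $G_0(w)$ is bounded. It meets the line $w=0$ only at points with $y>0$. Consequently $w'>0$ on the part of $\Sigma$ where $w$ is small, and the forward orbit stays in a compact subset of $\{w>0\}$.

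By LaSalle's principle, the orbit converges to $(1,-F(1))$, the only nonempty invariant subset of $\{w=1\}$. The function $U=w-1$ solves a linear equation with $c_1=A_0(w^{1/m-1}-1)\to0$ and $c_2=g_0(w)/(w-1)\to\Lambda^2$. Thus \eqref{rot} holds for large $\theta$, and $U$ has infinitely many simple zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.many}]
For a solution of \eqref{eqth}, $U=w-1$ solves a linear equation with
$$
c_1=A\big(e^{\theta/\beta}h^{1-m}-1\big), \qquad c_2=B\,\frac{w-w^{p/m}}{w-1}.
$$
Fix $\epsilon=\epsilon(m,N)>0$ so that \eqref{rot} holds whenever $|w-1|\leq\epsilon$, $0\leq\theta\leq\epsilon\beta$ and $\beta$ is large. Consider any sequence of exponents $(p_j,\sigma_j)$ with $\beta_j\to\infty$.

\step{Step 1. Passing to the limit.} By Proposition \ref{prop.ends}(iii) with $T=1/(ma)$, for each $j$ there is a tail solution $w_j$ which, as a function of $\theta$, increases on $(-\infty,0]$ and satisfies $w_j(0)=2^{-m}$. By \eqref{systh}, $y_j'$ is uniformly bounded on $(-\infty,0]$, and $\int_{-1}^0y_j$ is bounded. So $(w_j,y_j)$ is bounded in $C^1$ on compact subsets of $(-\infty,0]$. Along a subsequence it converges to a solution $(w,y)$ as in Lemma \ref{lem.limit}. Since $w>0$ on $[0,\infty)$, continuous dependence gives $w_j\to w$ in $C^2([0,\Theta])$ for every $\Theta>0$.

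\step{Step 2. Counting the zeros.} Choose $\Theta$ so that $w$ has, in $(0,\Theta)$, a local maximum with value in $(1,1+\epsilon)$ and a local minimum with value in $(1-\epsilon,1)$. These are nondegenerate, so $w_j$ has the same property for large $j$. By Proposition \ref{prop.trap}, this solution is admissible and $|w_j-1|\leq\epsilon$ for all $\theta\geq\Theta$. Hence \eqref{rot} holds on $[\Theta,\epsilon\beta_j]$. For large $j$, the number of zeros of $w_j-1$ is thus at least
$$
\frac{\Lambda(\epsilon\beta_j-\Theta)}{2\pi}-1\geq c\beta_j, \qquad c:=\frac{\Lambda\epsilon}{4\pi}.
$$
Lemma \ref{lem.zeros} gives $\cN(K)\geq c\beta_j$ for $K$ near $K_0$.

\step{Step 3. End of the proof.} The constant $c$ does not depend on the sequence. Hence there is $\beta_0=\beta_0(m,N)$ such that the conclusion holds whenever $\beta\geq\beta_0$. For $\beta<\beta_0$ it follows from Theorem \ref{th.main}(a), after replacing $c$ by $\min\{c,2/\beta_0\}$.
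\end{proof}

\end{document}
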